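\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\let\p\partial
\newcommand{\op}[2]{\vskip 1mm{\bf #1.}{\ #2}\vskip 1mm}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}
\title{Integrals of open 2D lattices of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for a complete set of integrals of the fully discrete open 2D Toda lattice associated with any simple Lie algebra. We also prove that such a set exists only for Cartan matrices of semisimple Lie algebras. The $D_4$ and $G_2$ lattices serve as examples. The construction also yields the general solution, and explicit integrals of the semi-discrete and continuous lattices of all types.
\end{abstract}

\section{Introduction}

The open 2D Toda lattices
\begin{equation}
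(\ln\tau^i)_{tx}=\prod_{j=1}^r(\tau^j)^{-a_{ij}},\qquad i=1,\dots,r,
\label{cont}
\end{equation}
where $A=(a_{ij})$ is the Cartan matrix of a simple Lie algebra, are explicitly solvable \cite{LS}. Among irreducible exponential systems they are singled out by having complete sets of integrals \cite{SY}. Demskoi \cite{Dem} wrote the integrals of the $A_r$ lattice and its reductions as ratios of Wronskians. Nie \cite{Nie} gave an algorithm for all types and a closed formula for types $A$, $B$, $C$ and $G_2$.

A semi-discrete version of (\ref{cont}) was introduced in \cite{HZY}. The fully discrete version is due to Garifullin, Habibullin and Yangubaeva \cite{GHY}, who write it in the variables $-\ln\tau^i$:
\begin{equation}
\tau^i_{n,m}\tau^i_{n+1,m+1}-\tau^i_{n+1,m}\tau^i_{n,m+1}
=\prod_{j<i}(\tau^j_{n,m+1})^{-a_{ij}}\prod_{j>i}(\tau^j_{n+1,m})^{-a_{ij}}.
\label{disc}
\end{equation}
Complete sets of integrals of (\ref{disc}) are known for rank two \cite{GHY}, for the series $A$ \cite{DFK,Sm1,DT} and for the series $C$ \cite{Sm1}. Smirnov \cite{Sm2} proved their existence for all semi-discrete lattices, without a formula in the discrete direction. As far as we know, the fully discrete lattices of types $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$ and $F_4$ have remained open; see the survey in \cite[Section 1]{Sm2}. In this paper we settle all these cases with one formula, describe all the integrals, and prove the converse statement.

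We consider positive solutions of (\ref{disc}) and always assume $a_{ii}=2$. An \emph{$n$-integral of order $d$} is an analytic function $J(\tau_{n,m},\dots,\tau_{n,m+d})$ of positive arguments that is invariant under $n\to n+1$ by virtue of (\ref{disc}). Integrals $J_1,\dots,J_r$ of orders $d_1,\dots,d_r$ form a \emph{complete set} if
$$
\det\left(\p J_i/\p\tau^j_{n,m+d_i}\right)\not\equiv0 .
$$
The lattice is \emph{Darboux integrable} if it has complete sets of both $n$- and $m$-integrals. Exchanging $n$ and $m$ amounts to reversing the numbering of the components. Our results hold for every numbering, so we treat only $n$-integrals and omit the index $n$ where possible.

The idea is already visible for $r=1$, where (\ref{disc}) is the discrete Liouville equation. Put $z_m=\tau_{m+1}/\tau_m$. The well-known integral $(\tau_0+\tau_2)/\tau_1=z_1+1/z_0$ is the lower left entry of
$$
\begin{pmatrix}z_0&0\\1&1/z_0\end{pmatrix}\begin{pmatrix}z_1&0\\1&1/z_1\end{pmatrix}.
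$$
The shift in $n$ multiplies this product on both sides by upper unitriangular matrices, which do not affect that entry. For a general Lie algebra we take the corresponding entry in each fundamental representation.

Several of our tools come from another subject. The matrices $L_m$ and $B_m$ below are the Miura form and the canonical form of the difference Drinfeld--Sokolov reduction \cite{STS}. Relation (\ref{gauge}) is the B\"acklund transformation of Miura $q$-opers \cite{FKSZ}. For types $A$, $D$, $E$, Francone and Leclerc \cite{FL} showed that the passage from $L_m$ to $B_m$ computes $q$-characters; see also \cite{Zei}. For these types our integrals are therefore, up to conventions, the fundamental $q$-characters. The vector fields (\ref{xi}) are then the screening operators, whose common kernel was found by Frenkel and Mukhin \cite{FM}. What we add is the solution of the integrability problem for (\ref{disc}), with proofs that are uniform in the type and do not rely on these works.

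\section{Integrals of open discrete Toda lattices}

Let $A$ be the Cartan matrix of a simple Lie algebra $\mathfrak g$, with Chevalley generators such that $[h_j,e_i]=a_{ij}e_i$. Let $G$ be the simply connected complex group, $\varphi_i:SL_2\to G$ the root homomorphisms, and $N$ the subgroup generated by the elements $x_i(p)=\exp(pe_i)$. Put
$$
\ell_i(z)=\varphi_i\begin{pmatrix}z&0\\1&1/z\end{pmatrix}=\exp(f_i/z)\,z^{h_i},\qquad
\sigma_i(b)=\varphi_i\begin{pmatrix}b&-1\\1&0\end{pmatrix}.
$$
Let $V_i$ be the module with fundamental highest weight $\omega_i$ and highest vector $v_i$. Let $v_i^*$ be the covector that reads off the coefficient of $v_i$, and write $\Delta_i(g)=v_i^*gv_i$. Both $v_i$ and $v_i^*$ are fixed by $\varphi_j(SL_2)$ for $j\ne i$. Denote by $\bar w_0$ the product of the $\sigma_j(0)$ along a reduced word for the longest element $w_0$ of the Weyl group. The covector $\bar v_i=v_i^*\bar w_0^{-1}$ reads off the lowest weight coordinate, so
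\begin{equation}
uv_i=v_i,\qquad \bar v_iu=\bar v_i\qquad(u\in N).
\label{inv}
\end{equation}

We need the following fact \cite[Sections 2--4]{Sp}. There are positive integers $\kappa_1,\dots,\kappa_r$ such that the first $\kappa_i$ occurrences of the letters $i$ in the word $(1,\dots,r,1,\dots,r,\dots)$ form a reduced word for $w_0$. Moreover, these occurrences can be brought to the front by interchanging adjacent letters $i,j$ with $a_{ij}=0$. For $A_r$ in the standard numbering, $\kappa_i=r+1-i$. If $w_0=-1$, each $\kappa_i$ is half the Coxeter number. In general, $\kappa_i$ is the least $k$ with $(s_1\cdots s_r)^k\omega_i=w_0\omega_i$.

\op{Proposition 1}{Let $z^i_m=\tau^i_{m+1}/\tau^i_m$ and $L_m=\ell_1(z^1_m)\cdots\ell_r(z^r_m)$. The Laurent polynomials
\begin{equation}
I_i(m)=\bar v_i\,L_mL_{m+1}\cdots L_{m+\kappa_i}\,v_i,\qquad i=1,\dots,r,
\label{main}
\end{equation}
form a complete set of $n$-integrals of (\ref{disc}), of orders $\kappa_i+1$. Hence lattice (\ref{disc}) is Darboux integrable. The functions $I_i(m)$, taken for all $i$ and $m$, are independent, and every $n$-integral is locally a function of them. Every $n$-integral that is a Laurent polynomial is a polynomial in them.}

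We first show that (\ref{main}) are integrals. Call a collection of positive numbers $\tau=(\tau^j_m)$, $0\le m\le M$, a \emph{row}. An \emph{$i$-step} replaces the component $\tau^i$ of a row by a positive solution $\tilde\tau^i$ of
\begin{equation}
\tau^i_m\tilde\tau^i_{m+1}-\tilde\tau^i_m\tau^i_{m+1}=R^i_m,\qquad
R^i_m=\prod_{j<i}(\tau^j_{m+1})^{-a_{ij}}\prod_{j>i}(\tau^j_m)^{-a_{ij}},
\label{step}
\end{equation}
and keeps the other components. Equations (\ref{disc}) say exactly that row $n+1$ is obtained from row $n$ by an $r$-step, then an $(r-1)$-step, and so on down to a $1$-step.

Direct multiplication gives
\begin{equation}
\begin{array}{l}
x_i(p)\,\ell_j(z)=\ell_j(z)\,x_i(pz^{-a_{ij}}),\qquad j\ne i,\\[1mm]
x_i(p)\,\ell_i(z)=\ell_i(z+p)\,x_i\Bigl(\dfrac{p}{z(z+p)}\Bigr).
\end{array}
\label{comm}
\end{equation}
For an $i$-step put $p_m=(\tau^i_m\tilde\tau^i_m)^{-1}\prod_{j\ne i}(\tau^j_m)^{-a_{ij}}$, and move $x_i(p_m)$ through $L_m$ from left to right. After $i-1$ factors its argument is $R^i_m/(\tau^i_m\tilde\tau^i_m)=\tilde z^i_m-z^i_m$. After the $i$-th factor it is $R^i_m/(\tau^i_{m+1}\tilde\tau^i_{m+1})$, and after the last one it is $p_{m+1}$. Thus
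\begin{equation}
x_i(p_m)L_m=\tilde L_m\,x_i(p_{m+1}).
\label{gauge}
\end{equation}
Each step therefore multiplies the product in (\ref{main}) on both sides by elements of $N$. By (\ref{inv}), $I_i(m)$ does not change.

To prove completeness we change variables. Number the variables consecutively: for $k=rm+i$ put $z_k=z^i_m$ and $i_k=i$, where $1\le k\le K=rM$. Every $u\in N$ is uniquely written as $x_i(\chi_i(u))u'$, where $u'$ lies in the unipotent radical of the $i$-th minimal parabolic subgroup. This radical is normalized by $\varphi_i(SL_2)$, so
\begin{equation}
u\,\sigma_i(b)\in\sigma_i\bigl(b+\chi_i(u)\bigr)N .
\label{pass}
\end{equation}
Since $\ell_i(z)=\sigma_i(z)x_i(1/z)$, induction on $k$ gives
\begin{equation}
\ell_{i_1}(z_1)\cdots\ell_{i_k}(z_k)=\sigma_{i_1}(b_1)\cdots\sigma_{i_k}(b_k)\,u_k,\qquad
b_k=z_k+\chi_{i_k}(u_{k-1}),
\label{miura}
\end{equation}
where $u_0=1$ and $u_k\in N$ is a Laurent polynomial in $z_1,\dots,z_k$. Applying $\Delta_{i_k}$, we get
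\begin{equation}
\prod_{l\le k,\ i_l=i_k}z_l=\Delta_{i_k}\bigl(\sigma_{i_1}(b_1)\cdots\sigma_{i_k}(b_k)\bigr)=:D_k(b).
\label{Dk}
\end{equation}
So the change $z\mapsto b$ is triangular and birational.

Write $b^i_m=b_{rm+i}$ and $B_m=\sigma_1(b^1_m)\cdots\sigma_r(b^r_m)$. Denote by $b'$ the variables $b^i_m$ with $m<\kappa_i$, and by $b''$ the remaining ones. The product of the factors containing $b'$ follows a reduced word for $w_0$. It therefore equals $u(b')\bar w_0$, where $b'\mapsto u(b')$ is the standard parametrization of $N$ as a product of root subgroups. We claim that, identically in $b$,
\begin{equation}
\bar v_i\,B_0B_1\cdots B_{\kappa_i}\,v_i=b^i_{\kappa_i}.
\label{key}
\end{equation}
Append on the right the factors $\sigma_j(b^j_m)$ with $\kappa_i<m<\kappa_j$. They have $j\ne i$ and so fix $v_i$. After interchanging commuting factors, the product becomes $u(b')\bar w_0$ followed by the $\sigma_j(b^j_m)$ with $\kappa_j\le m\le\kappa_i$. Exactly one of the latter has $j=i$, and the others fix $v_i$ and $v_i^*$. Since $\bar v_iu(b')\bar w_0=v_i^*$, we are left with $\Delta_i(\sigma_i(b^i_{\kappa_i}))=b^i_{\kappa_i}$, as claimed.

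By (\ref{miura}), the product $L_m\cdots L_{m+\kappa_i}$ lies in $NB_m\cdots B_{m+\kappa_i}N$. Hence (\ref{inv}) and (\ref{key}) give
\begin{equation}
I_i(m)=b^i_{m+\kappa_i}.
\label{Ib}
\end{equation}
The functions $I_i(m)$ are thus the coordinates $b''$, and they are independent. Further, $I_i(0)-z^i_{\kappa_i}$ depends only on the variables preceding $z^i_{\kappa_i}$. So the matrix $(\p I_i(0)/\p\tau^j_{\kappa_i+1})$ is triangular with diagonal entries $1/\tau^i_{\kappa_i}$, and the set is complete.

It remains to show that there are no other integrals. The following statement does not require $A$ to be a Cartan matrix.

\op{Lemma}{Let $A$ be any real matrix with $a_{ii}=2$. Every $n$-integral $J$ of (\ref{disc}) depends only on the variables $z_k$ and is annihilated by the vector fields
\begin{equation}
\xi_i=\sum_{k:\ i_k=i}\ \Bigl(\prod_{l<k}z_l^{-a_{i\,i_l}}\Bigr)\frac{\p}{\p z_k},\qquad i=1,\dots,r.
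\label{xi}
\end{equation}}

Indeed, consider the vector fields
$$
H_i=\sum_m\tau^i_m\frac{\p}{\p\tau^i_m},\qquad
S_i=\sum_m\Bigl(\sum_{l<m}\frac{R^i_l}{\tau^i_l\tau^i_{l+1}}\Bigr)\tau^i_m\frac{\p}{\p\tau^i_m}.
$$
An $i$-step can be applied to any row, with any $\tilde\tau^i_0>0$. Any row $\tilde\tau$ is also the result of an $i$-step, applied to the row with
$$
\tau^i_m=\tilde\tau^i_m\Bigl(C-\sum_{l<m}\frac{R^i_l}{\tilde\tau^i_l\tilde\tau^i_{l+1}}\Bigr),\qquad C\gg0 .
$$
Suppose that, for each row, $J$ takes the same value on all results of an $i$-step. Since $\tilde\tau^i+\varepsilon\tau^i$ also solves (\ref{step}), we get $(CH_i-S_i)J=0$ at $\tilde\tau$ for all large $C$. Hence $H_iJ=S_iJ=0$ everywhere. At each point of the segment joining $\tau$ and $\tilde\tau$, equation (\ref{step}) shows that the vector $\tilde\tau-\tau$ equals $S_i$ plus a multiple of $H_i$. So $J$ is invariant under $i$-steps.

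The supposition holds for $i=1$, because $J$ is an integral and every row can be reached by steps $r,\dots,2$. For the same reason it holds for $i$ once $J$ is known to be invariant under steps $1,\dots,i-1$. By induction $H_iJ=S_iJ=0$ for all $i$. The equations $H_iJ=0$ mean that $J$ depends only on $z$. Finally $S_iz^i_m=R^i_m/(\tau^i_m)^2$, so on functions of $z$ we have $S_i=\prod_j(\tau^j_0)^{-a_{ij}}\,\xi_i$. The lemma follows.

Return to the Cartan case and take $M$ large. Repeated use of (\ref{pass}) defines an action $b\mapsto\hat b$ of $N$ on $\mathbb C^K$ such that
$$
u\,\sigma_{i_1}(b_1)\cdots\sigma_{i_k}(b_k)\in\sigma_{i_1}(\hat b_1)\cdots\sigma_{i_k}(\hat b_k)N\qquad\mbox{for all }k.
$$
By (\ref{comm}) and (\ref{miura}), the generator of $x_i(p)$ in the coordinates $z$ is $\xi_i$. Interchanging two adjacent commuting factors does not alter the action, since the coset $\sigma_i(\beta)\sigma_j(\beta')N$ determines $\beta$ and $\beta'$. We may therefore put the factors containing $b'$ first. Then $u$ replaces $u(b')\bar w_0$ by $u\,u(b')\bar w_0$. No element of $N$ is left over on the right, because the decomposition in $N\bar w_0N$ is unique. So the orbits of $N$ are exactly the sets $b''={\rm const}$. By the lemma, every integral is locally a function of $b''$.

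Let the integral be a Laurent polynomial. By (\ref{Dk}) it is a rational function of $b''$ whose reduced denominator divides a product of the $D_k$. If this denominator had a zero, some $D_k$ would vanish on a whole orbit. This is impossible, since the covectors $v_i^*u$, $u\in N$, span $V_i^*$. The denominator is therefore constant, and Proposition 1 is proved.

\op{Remark}{The orders cannot be lowered. On a long row, the shifts of a complete set of orders $d_i$ give $\sum_i(M-d_i+1)$ independent integrals, while there are only $\sum_i(M-\kappa_i)$ coordinates $b''$. Hence $\sum d_i\ge\sum(\kappa_i+1)$.}

\op{Remark}{For $A_r$, the element $B_m$ is a companion matrix. Formulas (\ref{Dk}) and (\ref{Ib}) then give
$$
\tau^1_{m+r+1}=\sum_{j=1}^r(-1)^{j-1}I_j(m)\,\tau^1_{m+r+1-j}+(-1)^r\tau^1_m .
$$
Writing this for $r+1$ consecutive values of $n$ and applying Cramer's rule, we recover the ratios of Casoratians from \cite{DFK,DT}. These are the discrete counterpart of the formula in \cite{Dem}.}

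As an example, take the $D_4$ lattice with outer nodes $1,2,3$ and central node $4$, so that all $\kappa_i=3$. Put
$$
p^a_m=z^a_m,\qquad q_m=z^4_m,\qquad s^a_m=p^a_{m+1}+q_m/p^a_m,\qquad a=1,2,3.
$$
For $\{a,b,c\}=\{1,2,3\}$, the integrals (\ref{main}) at $m=0$ are
$$
\begin{array}{l}
I_a=s^a_2+\dfrac{s^b_1s^c_1}{q_1}+\dfrac{s^a_0}{q_0},\\[4mm]
I_4=q_3+\dfrac{s^1_2s^2_2s^3_2}{q_2}+\dfrac{s^1_1s^1_2+s^2_1s^2_2+s^3_1s^3_2-q_2}{q_1}+\dfrac{s^1_1s^2_1s^3_1}{q_1^2}+\dfrac1{q_0}.
\end{array}
$$
As a check, $\xi_a$ annihilates every $s^b_m$ and $q_m$. After expansion, the same expressions involve $q$ only through $q_{m+1}+p^1_{m+1}p^2_{m+1}p^3_{m+1}/q_m$, which is annihilated by $\xi_4$. The reduction $\tau^1=\tau^2=\tau^3$ gives the $G_2$ lattice, with integrals
$$
s_2+\frac{s_1^2}{q_1}+\frac{s_0}{q_0},\qquad
q_3+\frac{s_2^3}{q_2}+\frac{3s_1s_2-q_2}{q_1}+\frac{s_1^3}{q_1^2}+\frac1{q_0}.
$$

The matrices $B_m$ also give the general solution. Let $T$ be the anti-automorphism of $G$ that fixes the maximal torus and exchanges $e_i$ and $f_i$. Put $\bar B_n=\sigma_1(\bar b^1_n)^T\cdots\sigma_r(\bar b^r_n)^T$.

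\op{Proposition 2}{For any $g\in G$ and any sequences $b^i_m$, $\bar b^i_n$, the functions
\begin{equation}
\tau^i_{n,m}=\Delta_i\bigl(\bar B_{n-1}\cdots\bar B_0\,g\,B_0\cdots B_{m-1}\bigr),\qquad n,m\ge0,
\label{sol}
\end{equation}
satisfy (\ref{disc}). Every nowhere vanishing solution in this quadrant has this form.}

We use the identity of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ}, which holds for all $\gamma\in G$:
$$
\det\begin{pmatrix}v_i^*\gamma v_i&v_i^*\gamma f_iv_i\\ v_i^*e_i\gamma v_i&v_i^*e_i\gamma f_iv_i\end{pmatrix}=\prod_{j\ne i}\Delta_j(\gamma)^{-a_{ij}}.
$$
Let $g_{n,m}$ be the argument of $\Delta_i$ in (\ref{sol}). Take
$\gamma=\sigma_{i+1}^T\cdots\sigma_r^T\,g_{n,m}\,\sigma_1\cdots\sigma_{i-1}$, with the factors taken from $\bar B_n$ and $B_m$. Then $\Delta_j(\gamma)$ equals $\tau^j_{n,m+1}$ for $j<i$ and $\tau^j_{n+1,m}$ for $j>i$. The four values of $\tau^i$ in (\ref{disc}) are the matrix elements of $\gamma$ between the covectors $v_i^*$, $\bar b^i_nv_i^*+v_i^*e_i$ and the vectors $v_i$, $b^i_mv_i+f_iv_i$. So the identity is exactly (\ref{disc}).

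Conversely, given a solution, put $g=\prod_i(\tau^i_{0,0})^{h_i}$. Define $b$ by (\ref{miura}) from the row $n=0$. Define $\bar b$ in the same way from the column $m=0$, with the numbering reversed. By (\ref{Dk}), formula (\ref{sol}) agrees with the solution on both axes. By (\ref{disc}), it then agrees everywhere.

\section{Analogs of open discrete Toda lattices}

It is natural to ask whether other matrices give Darboux integrable lattices (\ref{disc}). The answer is the discrete counterpart of the theorem of Shabat and Yamilov \cite{SY}.

\op{Proposition 3}{Let $A$ be a real matrix with $a_{ii}=2$. Lattice (\ref{disc}) is Darboux integrable if and only if $A$ is the Cartan matrix of a semisimple Lie algebra.}

Sufficiency follows from Proposition 1 applied to each simple summand. For necessity, let $\mathfrak g$ be the contragredient Lie algebra with $[h_j,e_i]=a_{ij}e_i$, which is defined for any matrix \cite[Chapter 1]{Kac}. Let $\mathfrak n$ be the real subalgebra generated by the $e_i$. By \cite[Lemma 1.5]{Kac}, no nonzero element of $\mathfrak n$ commutes with all the $f_i$. We shall show that $\mathfrak n$ is finite-dimensional.

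For $X\in\mathfrak n$, let $\chi_i(X)$ be the coefficient of $e_i$ in the root decomposition of $X$. The subalgebra $\mathfrak n_i=\ker\chi_i$ is preserved by $\ad f_i$, which is locally nilpotent on it. For $z>0$ define an invertible linear map $\theta=\theta_{i,z}$ of $\mathfrak n$ by
$$
\theta e_i=z^{-2}e_i,\qquad \theta X=z^{-\ad h_i}\exp(-z^{-1}\ad f_i)X\quad(X\in\mathfrak n_i).
$$
This is the infinitesimal form of (\ref{comm}). With $\theta'=\p\theta/\p z$ we have
\begin{equation}
\theta[X,Y]=[\theta X,\theta Y]-\chi_i(X)\theta'Y+\chi_i(Y)\theta'X .
\label{cocycle}
\end{equation}
This is clear for $X,Y\in\mathfrak n_i$. For $X=e_i$ and $Y\in\mathfrak n_i$ it follows from
$$
\theta[e_i,Y]=[z^{-2}e_i+z^{-1}h_i-f_i,\theta Y],\qquad \theta'Y=[f_i-z^{-1}h_i,\theta Y].
$$
Now put
$$
X_0=X,\qquad X_k=\theta_{i_k,z_k}X_{k-1},\qquad \xi_X=\sum_{k=1}^K\chi_{i_k}(X_{k-1})\frac{\p}{\p z_k}.
$$
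Then $\xi_{e_i}=\xi_i$. Splitting off the first variable and using (\ref{cocycle}), we get $[\xi_X,\xi_Y]=-\xi_{[X,Y]}$ by induction on the number of variables. By the lemma, every $\xi_X$ annihilates every $n$-integral.

Suppose there is a complete set of $n$-integrals of orders at most $d$. For each $l$ with $d\le l\le M$, shift these integrals so that their last argument is $\tau_l$. The resulting $r(M-d+1)$ functions of $z_1,\dots,z_{rM}$ have a block triangular Jacobian, so they are independent on a dense set. Hence the linear map $X\mapsto\xi_X(z)$ has rank at most $r(d-1)$, for all $M$ and $z$.

Choose $M$ and $z$ at which this rank is largest, and let $\xi_X(z)=0$. By maximality, $\xi_X$ also vanishes at every longer sequence that extends $z$. So $Y=X_{rM}$ satisfies
$$
\theta_{i_k,\zeta_k}\cdots\theta_{i_1,\zeta_1}Y\in\mathfrak n_{i_{k+1}}\qquad\mbox{for all }k\ge0\mbox{ and }\zeta_1,\dots,\zeta_k>0 .
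$$
Each $\theta$ here acts by the exponential formula. Moving the factors $\zeta^{-\ad h}$ to the left, we find that
$$
\exp(-t_k\ad f_{i_k})\cdots\exp(-t_1\ad f_{i_1})Y\in\mathfrak n .
$$
Here $t_l$ is $1/\zeta_l$ times a product of powers of the preceding $\zeta$'s, so the $t_l$ take arbitrary positive values. All coefficients of this polynomial in $t$ therefore lie in $\mathfrak n$.

Every finite sequence of indices is a subsequence of $i_1,i_2,\dots$, so all brackets $[f_{j_s},\dots[f_{j_1},Y]\dots]$ lie in $\mathfrak n$. They vanish for large $s$, since each $\ad f_j$ lowers the height. If $Y\ne0$, a longest nonzero bracket commutes with all the $f_j$, which is impossible. Hence $Y=0$ and $X=0$. The map $X\mapsto\xi_X(z)$ is thus injective, and $\dim\mathfrak n\le r(d-1)$.

So $\mathfrak g$ is finite-dimensional. For $j\ne i$, the element $e_j$ is a lowest weight vector of weight $a_{ji}$ for the triple $e_i,h_i,f_i$. Hence $a_{ji}$ is a nonpositive integer. If $a_{ji}=0$, then $[e_i,e_j]=0$, and applying $\ad f_j$ gives $a_{ij}=0$. Thus $A$ is a generalized Cartan matrix, and it is of finite type by \cite[Proposition 4.9]{Kac}. This proves Proposition 3.

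From now on $\mathfrak g$ is simple again. Up to the numbering of the components and the sign of $t$, the semi-discrete lattice of \cite{HZY} reads
$$
\tau^i_m\,\p_t\tau^i_{m+1}-\tau^i_{m+1}\,\p_t\tau^i_m=R^i_m .
$$
On functions of $z$ its total derivative is $D_t=\sum_i\prod_j(\tau^j_0)^{-a_{ij}}\xi_i$. Therefore \emph{formula (\ref{main}), unchanged, gives a complete set of $t$-integrals of the semi-discrete lattice}. This makes the existence theorem of \cite{Sm2} explicit.

The same matrix element gives a closed formula for the continuous lattice (\ref{cont}) of any type, including the types $D$, $E$, $F$ not covered by the closed formula of \cite{Nie}. Put
$$
z=\sum_j(\ln\tau^j)_x\,h_j,\qquad f=\sum_jf_j,\qquad\nabla=D_x+z+f,
$$
and let $\nu_i$ be the height of $\omega_i-w_0\omega_i$. Include $f$ in the principal $sl_2$-triple $(e,h,f)$, with $h$ in the Cartan subalgebra $\mathfrak h$. Let $\mathfrak h_s$ be the intersection of $\mathfrak h$ with the sum of the $(2s+1)$-dimensional irreducible $sl_2$-submodules of $\mathfrak g$. Then $\mathfrak h=\bigoplus\mathfrak h_s$, where $s$ runs over the exponents of $\mathfrak g$ \cite{Kos}. Completeness now refers to the Jacobian with respect to the highest $x$-derivatives.

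\op{Proposition 4}{The differential polynomials
$$
J_{i,k}=\bar v_i\,\nabla^{\nu_i+k}\,v_i
$$
are $t$-integrals of (\ref{cont}). For each exponent $s$, choose indices $i$ such that the corresponding $\omega_i$ restrict to a basis of $\mathfrak h_s^*$. Then the $r$ integrals $J_{i,s+1}$ form a complete set.}

Lattice (\ref{cont}) has the zero curvature representation $[D_t-U,\nabla]=0$, where $U=\sum_i\prod_j(\tau^j)^{-a_{ij}}e_i$ \cite{LS}. Since $(D_t-U)v_i=0$ and $\bar v_iU=0$, we get $D_tJ_{i,k}=0$.

Give $\p_x^lz$ the degree $l+1$. Then $J_{i,k}$ is homogeneous of degree $k$. It equals $C_{i,k}(\p_x^{k-1}z)$ plus terms containing only lower derivatives, where
$$
C_{i,k}(y)=\sum_{l=0}^{\nu_i}\binom{\nu_i-l+k-1}{k-1}\,\bar v_if^{\nu_i-l}\,y\,f^lv_i,\qquad y\in\mathfrak h .
$$
The vectors $f^lv_i$ span an irreducible $sl_2$-module $W$ of dimension $\nu_i+1$. For $y\in\mathfrak g$, let $\hat y\in{\rm End}\,W$ be $y$ followed by the projection onto $W$ along an invariant complement. The map $y\mapsto\hat y$ is $sl_2$-equivariant, and $C_{i,k}(y)=\tr(P(h)\hat y)$ for a polynomial $P$ of degree exactly $k-1$.

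The module ${\rm End}\,W$ is the sum of irreducible modules of dimensions $2s+1$, $0\le s\le\nu_i$, which are orthogonal for the trace form. The zero weight space of the $s$-th summand is spanned by $P_s(h)$, where $\deg P_s=s$ and $\tr P_s(h)^2\ne0$. For $y\in\mathfrak h_s$ we therefore have $\hat y=cP_s(h)$ and $\omega_i(y)=cP_s(\nu_i)$, with $\hat y=0$ if $s>\nu_i$. It follows that $C_{i,s+1}$ vanishes on $\mathfrak h_{s'}$ for $s'>s$. On $\mathfrak h_s$ it is a nonzero multiple of $\omega_i$, provided $\omega_i$ does not vanish there. The Jacobian is thus block triangular with invertible diagonal blocks, which proves Proposition 4.

Finally, consider the periodic closure $\tau_{n+p,m-p}=\tau_{n,m}$ of (\ref{disc}). The integrals $I_i(m)$ do not depend on $n$, so they are $p$-periodic in $m$. By (\ref{Ib}), so are the matrices $B_m$, once the origin is placed far enough to the left. By (\ref{sol}),
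$$
\tau^i_{n+ps,m+ps}=\tau^i_{n,m+2ps}=\Delta_i\bigl(g_{n,m}\,\mathcal M^{2s}\bigr),\qquad\mathcal M=B_m\cdots B_{m+p-1}.
$$
The conjugacy class of $\mathcal M$ does not depend on $n$ or $m$. By the Cayley--Hamilton theorem, these sequences in $s$ satisfy a linear recurrence of order $\dim V_i$ whose coefficients are polynomials in the $I_j(m)$.

For a diagram $X$ of type $A$, $D$ or $E$, put $\tau^i_{n,m}=T^i(n-m+\epsilon_i,n+m)$, where $\epsilon_j=\epsilon_i+1$ for adjacent nodes $j<i$. The closure becomes the $T$-system
$$
T^i(k,t+1)T^i(k,t-1)=T^i(k+1,t)T^i(k-1,t)+\prod_{j\sim i}T^j(k,t),\qquad k\in\mathbb Z/2p\mathbb Z,
$$
attached to the product of $X$ and $A^{(1)}_{2p-1}$. Pylyavskyy \cite{Pyl} conjectured that the $T$-system of a product of a finite and a bipartite affine diagram satisfies linear recurrences. He proved this for the product of $A_r$ and $A^{(1)}_{2p-1}$. The argument above extends his result to $X=D_r,E_6,E_7,E_8$. It does not cover affine factors of type $D$ or $E$.

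\end{document}
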